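\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Leq}{\leqslant}
\newcommand{\Geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\supp}{supp}

\title{On the Uniqueness and Existence Theorems\\
for the $p$-adic String Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the main uniqueness theorem of Vladimirov and
Volovich: every real solution of the $p$-adic string equation in the algebra
$\tilde\Sc'_+$ of tempered distributions is a constant. The proof consists of
a reflection of the support and a comparison of two degrees. No complex
analysis is used.

Their theorem on the existence, for odd $p$, of a solution joining the vacua
$-1$ and $1$ also receives a short proof. It is based on the observation that
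the function $\tanh t$ is a lower solution.
\end{abstract}

\section{Introduction}

Nonlinear equations with infinitely many derivatives describe the tachyon field
in string theory. The basic example comes from the open $p$-adic string
\cite{BFOW,FO}. For a field which depends only on time it reads
\begin{equation}
\label{padic}
p^{\frac12\partial_t^2}\Phi=\Phi^p .
\end{equation}
Throughout this work $p\Geq2$ is an integer, not necessarily prime. Solutions
which roll between vacua were investigated in \cite{MZ,Vol}.

Vladimirov and Volovich \cite{VV} began the systematic mathematical study of
(\ref{padic}). Their main uniqueness theorem \cite[Theorem 1]{VV} says that the
vacua are the only real solutions in a certain algebra $\tilde\Sc'_+$ of
distributions. Their proof, the only earlier one known to us, continues
$\Phi^p$ to an entire function and estimates its growth. It then continues
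$\Phi$ by the edge of the wedge theorem, combines two growth bounds, applies
the Liouville theorem, and finally solves a convolution equation for
derivatives of the delta function.

We show that the whole analytic part of this argument can be omitted. A real
element of $\tilde\Sc'_+$ is a polynomial \emph{whether or not it solves the
equation}, because its spectrum is both one-sided and symmetric. The equation
is needed only for the comparison of degrees, which is also the last step in
\cite{VV}. The symmetry argument is classical: it is the usual reason why a
real function in the Hardy space of the circle is constant. For the linear
equation, distributions with point support were used by Vladimirov
\cite[Theorem 6.1]{V05}.

The other principal result of \cite{VV}, Theorem 5 there, is the existence for
odd $p$ of an odd continuous solution with limits $\pm1$ at $\pm\infty$. It is
obtained by iterations. The ratio of the first two iterations is bounded from
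below by examining it at zero and at infinity, and the boundary condition is
passed to the limit through a uniformly convergent series. This method is
developed in \cite{V07,KKM}, and for operators in cones in \cite{Kh26}.
Extensions of the theorem to other kernels are given in \cite{Kh18}. For cubic
equations which include the case $p=3$, Joukovskaya \cite{Jou} iterates upwards
from a function with limit $1/2$, and Prokhorenko \cite{Pro} combines the
Schauder--Tikhonov theorem with a lower barrier which is a small multiple of
$\erf t$. In both of these works a further argument is needed to show that the
solution tends to $1$.

We keep the iterations of \cite{VV} and, as in \cite{Jou,Pro}, use a lower
barrier. Monotone iteration between two barriers is a standard device
\cite{Kr}. The point which we have not met in the literature is that, after the
usual rescaling, $\tanh t$ is a lower barrier for all odd $p$ at once. (The
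hyperbolic tangent is familiar as the kink of the local approximation to the
cubic equation, see \cite{Jou}.) This barrier already has the required limits.
Thus neither a ratio estimate, nor monotonicity in $t$, nor a study of the
equation at infinity is needed.

The plan of the work is the following. Section \ref{setup} contains the
definitions. The main uniqueness theorem is proved in section \ref{uniq}, and
the existence theorem in section \ref{bounded}. The two proofs are independent
of each other and use no result of \cite{VV}.

\section{Setting of the Problem}
\label{setup}

The operator on the left of (\ref{padic}) is the convolution with the Gaussian
kernel
$$
H(t)=\frac1{\sqrt{2\pi\ln p}}\exp\Bigl(-\frac{t^2}{2\ln p}\Bigr),
\qquad \int_{-\infty}^\infty H(t)\,dt=1 .
$$
As in \cite{VV}, the equation is therefore understood as
\begin{equation}
\label{conv}
\bigl(\Phi(\tau),H(t-\tau)\bigr)=\Phi^p(t).
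\end{equation}
The left hand side is defined for every tempered distribution
$\Phi\in\Sc'(\RR)$. For a bounded measurable function, or for a polynomial, it
is the integral $\int\Phi(t-s)H(s)\,ds$.

For distributions the right hand side requires a multiplication. Let $\Sc'_+$
be the convolution algebra of tempered distributions $u$ with
$\supp u\subset[0,\infty)$. By definition, $\tilde\Sc'_+$ consists of their
Fourier transforms, with the product transferred from $\Sc'_+$:
\begin{equation}
\label{alg}
\tilde u(t)=\int_{-\infty}^\infty u(\xi)e^{it\xi}\,d\xi,
\qquad \tilde u\cdot\tilde v=\widetilde{u*v}.
\end{equation}
The transform is taken in the sense of $\Sc'$. (The same algebra can be
described by boundary values of functions holomorphic in the upper half-plane,
but we shall not need this.) Since
\begin{equation}
\label{delta}
\widetilde{\delta^{(k)}}(t)=(-it)^k,
\qquad \delta^{(j)}*\delta^{(k)}=\delta^{(j+k)},
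\end{equation}
polynomials belong to $\tilde\Sc'_+$ and are multiplied there in the ordinary
way. A distribution $\Phi$ is called real if $\overline\Phi=\Phi$.

\section{The Uniqueness Theorem}
\label{uniq}

{\bf Theorem 1.} {\it The real solutions of the equation (\ref{conv}) in the
algebra $\tilde\Sc'_+$ are the constants $0,\pm1$ if $p$ is odd, and the
constants $0,1$ if $p$ is even.}

\medskip
{\bf Proof.} Let $\Phi=\tilde u$, $u\in\Sc'_+$, be a real solution. The Fourier
transform of $\overline{u(-\xi)}$ is $\overline\Phi=\Phi$, so
$u(\xi)=\overline{u(-\xi)}$. Consequently
$$
\supp u\subset[0,\infty)\cap(-\infty,0]=\{0\}.
$$
A distribution supported at the origin is a finite linear combination of
$\delta$ and its derivatives \cite[Theorem 2.3.4]{Hor}. By (\ref{delta}),
$\Phi$ is a polynomial.

Suppose that its degree is $n\Geq1$. Then the left hand side
$\int\Phi(t-s)H(s)\,ds$ of (\ref{conv}) is a polynomial of degree at most $n$,
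while the right hand side has degree $pn>n$. This is impossible, so $\Phi$ is a
real constant $a$. For a constant, (\ref{conv}) is the equation $a=a^p$, whose
real roots are the listed numbers. \hfill$\square$

\medskip
{\bf Remark 1.} The textbook fact quoted in the proof conceals no difficulty.
Here is a direct verification that $\supp u\subset\{0\}$ makes $\tilde u$ a
polynomial. Let $m$ be the order of $u$ on $[-1,1]$, and let $\chi$ be a smooth
function supported in $[-1,1]$ and equal to $1$ near $0$. For any test function
$g$ we have
$$
(u,\xi^{m+1}g)=\bigl(u,\chi(\xi/\varepsilon)\,\xi^{m+1}g\bigr)=O(\varepsilon),
\qquad \varepsilon\to+0,
$$
because by the Leibniz rule the derivative of order $j\Leq m$ of
$\chi(\xi/\varepsilon)\xi^{m+1}g$ is uniformly $O(\varepsilon^{m+1-j})$. Hence
$\xi^{m+1}u=0$, that is, $d^{m+1}\tilde u/dt^{m+1}=0$.

\section{The Boundary Problem for Odd $p$}
\label{bounded}

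We now pass to bounded solutions. Let $p\Geq3$ be odd. The substitution
$\varphi(t)=\Phi(t\sqrt{2\ln p})$ turns (\ref{conv}) into
\begin{equation}
\label{K}
K\varphi=\varphi^p,\qquad
(Kf)(t)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-s^2}f(t-s)\,ds .
\end{equation}
It does not affect oddness, continuity, or the boundary conditions
\begin{equation}
\label{bc}
\lim_{t\to\pm\infty}\varphi(t)=\pm1 .
\end{equation}
Let $Tf=(Kf)^{1/p}$, where the real root is taken. The iterations of
\cite{Vol,VV} are
\begin{equation}
\label{iter}
\varphi_0(t)=\sgn t,\qquad \varphi_{n+1}=T\varphi_n,\quad n=0,1,\ldots
\end{equation}
We need one inequality.

\medskip
{\bf Lemma.} {\it For all $t\Geq0$ one has $(K\tanh)(t)\Geq\tanh^3t$.}

\medskip
{\bf Proof.} Put $x=\tanh t\in[0,1)$ and $y=\tanh s$. The addition formula, the
identity $y^2/(1-y^2)=\sinh^2s$ and the inequality $1/(1+r)\Geq1-r$, $r\Geq0$,
give
\begin{align*}
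\frac{\tanh(t+s)+\tanh(t-s)}2
&=\frac{x(1-y^2)}{1-x^2y^2}=\frac{x}{1+(1-x^2)\sinh^2s}\\
&\Geq x-x(1-x^2)\sinh^2s .
\end{align*}
Integrate this with the even weight $\pi^{-1/2}e^{-s^2}$. The mean of
$e^{\pm2s}$ is $e$, so the mean of $\sinh^2s$ is $(e-1)/2<1$. Therefore
\begin{equation}
\label{low}
(K\tanh)(t)\Geq x-\frac{e-1}2\,x(1-x^2)\Geq x-x(1-x^2)=x^3,
\end{equation}
as required. \hfill$\square$

\medskip
{\bf Theorem 2.} {\it For every odd $p\Geq3$ the boundary problem (\ref{K}),
(\ref{bc}) has an odd continuous solution $\varphi$. It is the uniform limit of
the iterations (\ref{iter}) and satisfies}
\begin{equation}
\label{two}
\tanh t\Leq\varphi(t)\Leq1,\qquad t\Geq0 .
\end{equation}

{\bf Proof.} All inequalities between functions are meant on $t\Geq0$. If $f$
is odd, bounded and measurable, then $Tf$ is odd, bounded and continuous, and
$$
(Kf)(t)=\frac1{\sqrt\pi}\int_0^\infty
\bigl[e^{-(t-\tau)^2}-e^{-(t+\tau)^2}\bigr]f(\tau)\,d\tau .
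$$
The bracket is nonnegative for $t,\tau\Geq0$, so $T$ preserves inequalities
between such functions. Clearly $\tanh\Leq\varphi_0$ and
$T\varphi_0\Leq\varphi_0$. By the lemma,
$T\tanh\Geq\tanh^{3/p}\Geq\tanh$. Induction now gives
$$
\tanh\Leq\varphi_{n+1}\Leq\varphi_n\Leq1,\qquad n=0,1,\ldots
$$
Thus $\varphi_n$ converges pointwise to an odd function $\varphi$ which
satisfies (\ref{two}), and hence (\ref{bc}). By dominated convergence
$\varphi=T\varphi$. So $\varphi$ is continuous and solves (\ref{K}).

The convergence is uniform on each segment $[0,R]$ by Dini's theorem, and
$0\Leq\varphi_n(t)-\varphi(t)\Leq1-\tanh R$ for $t\Geq R$. Since all the
functions are odd, it is uniform on $\RR$. \hfill$\square$

\medskip
{\bf Remark 2.} The proof in \cite{VV} also shows that the error of the $n$-th
iteration is $O(p^{-n})$. The homogeneity argument used there recovers this
rate, now with an explicit constant. Let $t\Geq0$. Integrating
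$e^{-t^2}\Leq\cosh^{-2}t$, and using (\ref{low}) and (\ref{two}), we get
$$
\varphi_1^p(t)=\erf t\Leq\frac2{\sqrt\pi}\tanh t,\qquad
\varphi^p(t)\Geq(K\tanh)(t)\Geq\frac{3-e}2\tanh t .
$$
Since $(3-e)\sqrt\pi/4>1/9$, it follows that $\varphi\Geq9^{-1/p}\varphi_1$.
Apply $T$ to this inequality $n-1$ times. As $T(cf)=c^{1/p}Tf$ for $c>0$, the
result is $\varphi\Geq9^{-1/p^n}\varphi_n$, and so
$$
\sup_{t\in\RR}|\varphi_n(t)-\varphi(t)|\Leq1-9^{-1/p^n}\Leq\frac{\ln9}{p^n},
\qquad n\Geq1 .
$$

\end{document}
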